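\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Hilden}[1]{\mathbf{H}_{#1}}
\newcommand{\Braid}[1]{\mathbf{B}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Minimal presentations for Hilden's subgroup\\ of the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\Hilden{2n}$ be the group of braids on $2n$ strings that preserve a
  trivial tangle of $n$ arcs. We give a presentation of $\Hilden{2n}$ with
  three generators and ten relations for every $n \geq 4$. Seven relations
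  suffice for $n=3$ and three for $n=2$. In each case no presentation has
  fewer generators or fewer relations. The relators can be chosen to have
  total length $O(n)$. With auxiliary generators the length drops to
  $O(\log n)$, while the deficiency remains maximal.
\end{abstract}

\section{Introduction}

Let $a_*$ be a union of $n$ unknotted and unlinked arcs, properly embedded
in the upper half-space of $\R^3$. The braid group $\Braid{2n}$ acts on the
tangles having the same end points as $a_*$, and Hilden's group $\Hilden{2n}$
consists of the braids that fix $a_*$. Its analogue for the sphere goes back
to Hilden~\cite{Hilden}, and Birman~\cite{Birman} used its double cosets to
describe when two plats give the same link.

Tawn~\cite{Tawn} found a presentation of $\Hilden{2n}$ with $3n-2$ generators
and on the order of $n^2$ relations. Brendle--Hatcher~\cite{BH} obtained one
of the same size from configuration spaces of wickets. Related groups were
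presented by Hirose--Kin~\cite{HK} and Omori--Yoshida~\cite{OY}, and in all
of this work the number of relations grows with $n$. Omori~\cite{Omori} proved
that the liftable Hilden groups, which include the Hilden groups of the
sphere, are generated by three elements. So it is the relations, rather than
the generators, that are at issue here.

We find the smallest presentations of $\Hilden{2n}$ for every $n$. The group
$\Hilden{2}$ is infinite cyclic. For $n \geq 2$ the least number of generators
is three, and the least number of relations is $3$, $7$ or $10$ according as
$n=2$, $n=3$ or $n\geq4$. One explicit presentation attains both minima
(Theorem~\ref{main}). The ten relators can be taken to have total length
$O(n)$, which is the best possible order on our generators, and there is a
presentation of the same deficiency and length $O(\log n)$
(Theorem~\ref{short}). We also obtain minimal presentations for the motion
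group of the trivial link (Corollary~\ref{rings}).

Bounded presentations of small length are known for the symmetric groups, by
Guralnick--Kantor--Kassabov--Lubotzky~\cite{GKKL} and
Bray--Conder--Leedham-Green--O'Brien~\cite{BCLO}. Their constructions use
finite subgroups, which $\Hilden{2n}$ does not have. From that literature we
borrow repeated squaring and the idea of multiplying relators together and
separating them again by commutation; see also Bridson~\cite{Bridson}.
Generating a braid group by a crossing and a shift is due to
Artin~\cite{Artin}.

Section~\ref{method} contains two general lemmas. In Section~\ref{A} we reduce
Tawn's presentation to ten relators together with one family of commutators.
In Section~\ref{N} this family is absorbed into one of the ten, and in
Section~\ref{D} we find a shorter way of absorbing it. The lower bounds are
calculated in Section~\ref{lower} and the presentations are assembled in
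Section~\ref{final}.

\section{The method} \label{method}

Write $\cj{g}{x} = gxg^{-1}$ and $[x,y] = xyx^{-1}y^{-1}$. We say that
$x_1, \ldots, x_k$ \emph{satisfy the braid relations} if
$x_ix_{i+1}x_i = x_{i+1}x_ix_{i+1}$ and $[x_i,x_j]=1$ for $|i-j|>1$.
In that case we have the familiar identities
\begin{equation} \label{shift}
  \cj{x_1\cdots x_k}{x_i} = x_{i+1} \quad (i<k), \qquad
  \cj{x_1 \cdots x_{k-1}}{x_k} = \cj{(x_2\cdots x_k)^{-1}}{x_1}.
\end{equation}

Our upper bounds come from the following way of splitting one relation into
two. We will arrange that each splitting supplies the hypotheses for the next.

\begin{lemma} \label{split}
  Suppose that $xyx = yxy$ and that $x$ commutes with $z$ and with $w$.
  If $[y,z]\,w = 1$ then $[y,z] = 1$ and $w = 1$.
\end{lemma}
\begin{proof}
  The element $x$ commutes with $yzy^{-1} = w^{-1}z$. Hence $z$ commutes with
  $y^{-1}xy = xyx^{-1}$. As $z$ commutes with $x$, it commutes with $y$.
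\end{proof}

Our lower bounds come from a version of the classical inequality between
deficiency and second homology, for which see \cite[Lemma~2.2]{BT}.

\begin{lemma} \label{hopf}
  Let $G$ be a group whose abelianisation has torsion-free rank $b$. Suppose
  that there are commuting pairs $(x_1,y_1), \ldots, (x_d,y_d)$ in $G$ and
  central extensions $E_1, \ldots, E_d$ of $G$ by $\Z/2$ such that lifts of
  $x_i$ and $y_i$ to $E_j$ commute if and only if $i \neq j$. Then a
  presentation of $G$ with $g$ generators has at least $g-b+d$ relators.
\end{lemma}
\begin{proof}
  Write $G = \Phi/N$ with $\Phi$ free of rank $g$. The relators generate the
  abelian group $N/[N,\Phi]$. Its image in the abelianisation of $\Phi$ is
  free abelian of rank $g-b$, so $N/[N,\Phi] \cong H \oplus \Z^{g-b}$, where
  $H = (N \cap [\Phi,\Phi])/[N,\Phi]$. Lifting $\Phi \to G$ to each $E_j$
  gives a homomorphism $H \to (\Z/2)^d$. It takes the commutator of words
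  representing $x_i$ and $y_i$ to the $i$th basis vector. So $N/[N,\Phi]$ maps
  onto $(\Z/2)^{g-b+d}$.
\end{proof}

Both lemmas will be applied to the following presentation. Here the $\sigma_i$
are the usual generators of $\Braid{2n}$.

\begin{theorem}[Tawn \cite{Tawn}; see also \cite{BH}] \label{tawn}
  The group $\Hilden{2n}$ is generated by
  \[ p_i = \sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}^{-1}\sigma_{2i}^{-1}, \quad
     s_i = \sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}, \quad
     t_j = \sigma_{2j-1}, \]
  for $1 \leq i < n$ and $1 \leq j \leq n$, with defining relations
  \begin{align}
    [p_i,p_j] &= 1 && |i-j|>1 \tag{P1} \\
    p_ip_{i+1}p_i &= p_{i+1}p_ip_{i+1} \tag{P2} \\
    [s_i,s_j] &= 1 && |i-j|>1 \tag{P3} \\
    s_is_{i+1}s_i &= s_{i+1}s_is_{i+1} \tag{P4} \\
    [p_i,s_j] &= 1 && |i-j|>1 \tag{P5} \\
    p_is_{i+1}s_i &= s_{i+1}s_ip_{i+1} \tag{P6} \\
    p_{i+1}p_is_{i+1} &= s_ip_{i+1}p_i \tag{P7} \\
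    p_{i+1}s_is_{i+1} &= s_is_{i+1}p_i \tag{P8} \\
    p_it_is_ip_i &= s_it_i \tag{P9} \\
    [p_i,t_j] &= 1 && j \notin \{i,i+1\} \tag{P10} \\
    p_it_{i+1} &= t_ip_i \tag{P11} \\
    [s_i,t_j] &= 1 && j \notin \{i,i+1\} \tag{P12} \\
    s_it_j &= t_ks_i && \{j,k\} = \{i,i+1\} \tag{P13} \\
    [t_i,t_j] &= 1. \tag{P14}
  \end{align}
\end{theorem}

\section{The relators $A_1, \ldots, A_{10}$} \label{A}

From now on $n \geq 2$. Let $F$ be the free group on $s$, $p$ and $c$, and
map it to $\Hilden{2n}$ by
\[ s \mapsto s_1, \qquad p \mapsto p_1, \qquad
   c \mapsto t_1s_1s_2\cdots s_{n-1}. \]
Define the following words in $F$, for all $i \geq 1$.
\begin{gather*}
  s_i = c^{i-1}sc^{1-i}, \qquad
  c_i = (s_1\cdots s_{i-1})^{-1}c, \qquad
  p_1 = p, \quad p_{i+1} = \cj{s_is_{i+1}}{p_i}, \\
  q = \cj{(s_2s_1)^{-1}}{p}, \qquad
  t = c\,(s_1\cdots s_{n-1})^{-1}.
\end{gather*}
Since $s_1 \cdots s_i = (sc)^ic^{-i}$, the words $s_i$ and $c_i$ have length
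$O(i)$, and $t = c^n(sc)^{1-n}$. By \eqref{shift}, (P8) and (P12), for $i<n$
the words $s_i$ and $p_i$ map to the generators of the same names, and $t$
maps to $t_1$. For $n \geq 3$ the word $q$ maps to $p_2$ by (P6), and $c_3$
maps to $t_3s_3\cdots s_{n-1}$. Put
\begin{align*}
  A_1 &= s_1s_2s_1(s_2s_1s_2)^{-1} & A_6 &= p_2ps_2(s_1qp)^{-1} \\
  A_2 &= [s_1,s_3]                 & A_7 &= qpp_2(pqp)^{-1} \\
  A_3 &= [p,s_3]                   & A_8 &= ptsp(st)^{-1} \\
  A_4 &= [p,c_3]                   & A_9 &= [t,ps] \\
  A_5 &= [p,p_3]                   & A_{10} &= [t,\cj{s}{t}].
\end{align*}
The relators $A_6$ and $A_7$ are (P7) and (P2) with some occurrences of $p_2$
replaced by $q$. This replacement is what allows us to omit (P6).

\begin{proposition} \label{reference}
  The group $\Hilden{2n}$ has a presentation with generators $s,p,c$ and the
  following relators.
  \begin{itemize}
  \item For $n=2$: $A_8, A_9, A_{10}$.
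  \item For $n=3$: $A_1, A_4, A_6, A_7, A_8, A_9, A_{10}$.
  \item For $n\geq4$: $A_1, \ldots, A_{10}$ and $[s_1,s_j]$ for
    $4 \leq j \leq n-1$.
  \end{itemize}
\end{proposition}
\begin{proof}
  The listed relators hold in $\Hilden{2n}$ by Theorem~\ref{tawn}. Let $G$ be
  the group they define, and put $t_1 = t$ and $t_{i+1} = \cj{s_i}{t_i}$.
  It is enough to deduce (P1)--(P14) in $G$. For then there is a homomorphism
  $\Hilden{2n} \to G$, which is onto because $c = t_1s_1\cdots s_{n-1}$, and
  whose composite with $G \to \Hilden{2n}$ is the identity.

  \smallskip\noindent\emph{The $s_i$ and $t_j$.}
  Conjugating the relators by powers of $c$ gives (P3) and (P4). Both $c$ and
  $s_1\cdots s_{n-1}$ conjugate $s_i$ to $s_{i+1}$ for $i \leq n-2$, so $t$
  commutes with $s_2, \ldots, s_{n-1}$. From $A_8$ we get
  \[ (ps)(s^{-1}ts)(ps) = sts = \cj{s}{t}\cdot s^2 . \]
  By $A_9$ and $A_{10}$ the element $t$ commutes with each of $ps$,
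  $s^{-1}ts$ and $\cj{s}{t}$. Therefore it commutes with $s^2$.

  The subgroup of $\Braid{n}$ fixing the first puncture is generated by
  $\sigma_1^2, \sigma_2, \ldots, \sigma_{n-1}$~\cite{Chow}. It follows that
  conjugation by a word in $s_1, \ldots, s_{n-1}$ permutes $t_1, \ldots, t_n$
  by the underlying permutation of that word. This gives (P12) and (P13), and
  with $A_{10}$ it gives (P14). Also $\cj{c}{t_i} = t_{i+1}$ for $i<n$.
  The cases $i=1$ of (P9) and (P11) are $A_8$ and $A_9$, so we are done if
  $n=2$.

  \smallskip\noindent\emph{The $p_i$.}
  Let $n \geq 3$. The relation (P8) holds by definition. As $c = s_1s_2c_3$,
  the relator $A_4$ gives $\cj{c}{p_1} = p_2$, and hence
  $\cj{c}{p_i} = p_{i+1}$ for all $i$. So conjugation by $c$ raises every
  index by one, and we need only check the relations whose least index is $1$.

  We have $c_3 = t_3s_3\cdots s_{n-1}$, and this conjugates $s_j$ to $s_{j+1}$
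  for $3 \leq j \leq n-2$. By $A_4$, and $A_3$ if $n\geq4$, we see that $p$
  commutes with $s_3, \ldots, s_{n-1}$, and so with $t_3, \ldots, t_n$.
  Conjugating $[p,t_3]=1$ by $s_1s_2$ gives $[p_2,t_1]=1$. If $n \geq 4$,
  conjugating $[p,s_3]=1$ by $s_2s_3s_1s_2$ gives $[p_3,s_1]=1$. For $i<j$ the
  element $p_j$ is a conjugate of $p_i$ by a word in $s_i, \ldots, s_j$. Hence
  $p_j$ commutes with $t_1$ for $2 \leq j<n$. For $3 \leq j<n$ it commutes with
  $s_1$ and, by $A_5$, with $p_1$. This proves (P1), (P5) and (P10).

  \smallskip\noindent\emph{The relations \textup{(P2), (P6)} and
  \textup{(P7)}.}
  Let $U = qp\,s_1s_2t_3$. By (P10), (P8) and $A_7$ we have
  $Up = qpp_2\,s_1s_2t_3 = pU$. We calculate $U^2$ as follows, each reason
  applying to the underlined subword.
  \[ \begin{array}{rcll}
    s_1U^2 &=& \underline{s_1qp}\,s_1s_2t_3\,qp\,s_1s_2t_3 & A_6 \\
    &=& p_2p\,\underline{s_2s_1s_2t_3}\,qp\,s_1s_2t_3
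                                          & \text{(P4)(P12)(P13)} \\
    &=& p_2p\,t_1s_1\,\underline{s_2s_1q}\,p\,s_1s_2t_3
                                          & \text{definition of } q \\
    &=& p_2\,\underline{pt_1s_1p}\,s_2s_1p\,s_1s_2t_3 & \text{(P9)} \\
    &=& \underline{p_2s_1t_1s_2}\,s_1p\,s_1s_2t_3 & \text{(P12)(P8)} \\
    &=& s_1s_2\,\underline{pt_1s_1p}\,s_1s_2t_3 & \text{(P9)} \\
    &=& s_1s_2s_1\,\underline{t_1s_1s_2}\,t_3 & \text{(P13)} \\
    &=& s_1\,s_2s_1s_1s_2\,t_3^2 .
  \end{array} \]
  So $p$ commutes with $s_2s_1s_1s_2$. This says that $q = p_2$, which is
  (P6). Now $A_6$ and $A_7$ become (P7) and (P2).
\end{proof}

\section{The relator $N_k$} \label{N}

We now remove the commutators $[s_1,s_j]$ from Proposition~\ref{reference}.
Nothing in this section or the next depends on $n$.

\begin{definition}
  Let $k \geq 3$. A quotient of $F$ is \emph{$k$-braided} if it satisfies
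  $A_1, A_2, A_3, A_4$ and $[s_1,s_j]=1$ for $3 \leq j \leq k$.
\end{definition}

In such a quotient any $k$ consecutive $s_i$ satisfy the braid relations.
Define an endomorphism $\phi$ of $F$ by
\[ \phi(s) = s_2, \qquad \phi(p) = p_2, \qquad \phi(c) = c_2 = s^{-1}c, \]
and let $\bar s_j, \bar p_j, \bar c_j$ be the images of $s,p,c$ under
$\phi^{j-1}$. Thus, in $F$,
\begin{equation} \label{recursion}
  \bar s_{j+1} = \cj{\bar c_j}{\bar s_j}, \qquad
  \bar p_{j+1} = \cj{\bar s_j\bar s_{j+1}}{\bar p_j}, \qquad
  \bar c_{j+1} = \bar s_j^{-1}\bar c_j.
\end{equation}

\begin{lemma} \label{basic}
  The following hold in a $k$-braided quotient.
  \begin{itemize}
  \item[(a)] $\cj{c}{p_i} = p_{i+1}$ for all $i$.
  \item[(b)] If $i+2 \leq j \leq k$ then $s_i$ commutes with $s_j$, $c_j$ and
    $p_j$.
  \item[(c)] If $j \leq i < k$ then $\cj{c_j}{s_i} = s_{i+1}$.
  \item[(d)] If $j \leq k$ then $\bar s_j = s_j$, $\bar p_j = p_j$ and
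    $\bar c_j = c_j$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (a) follows from $A_4$ as before. In (b), both $c$ and
  $s_1\cdots s_{j-1}$ conjugate $s_i$ to $s_{i+1}$, so $s_i$ commutes with
  $c_j$. For $p_j$ we may assume by (a) that $i=1$. Conjugating $A_3$ by
  $s_2s_3s_1s_2$ gives $[p_3,s_1]=1$, and $p_j$ is a conjugate of $p_3$ by a
  word in $s_3, \ldots, s_j$. Part (c) holds because $s_{i+1}$ commutes with
  $s_1, \ldots, s_{j-1}$. Part (d) follows from (c) and \eqref{recursion} by
  induction.
\end{proof}

For $k \geq 3$ define
\[ N_k = [\bar s_2,\bar s_4]\,[\bar s_3,\bar s_5] \cdots
         [\bar s_{k-2},\bar s_k]\; \phi^{k-2}(A_6), \]
where the product of commutators is empty if $k=3$.

\begin{proposition} \label{nested}
  Let $G$ be a $3$-braided quotient of $F$. Then $N_k = 1$ in $G$ if and only
  if $G$ is $k$-braided and $A_6 = 1$ in $G$.
\end{proposition}
\begin{proof}
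  The relator $A_6$ is a word in $s_1, s_2, p$, and $\phi^{k-2}(A_6)$ is the
  same word in $\bar s_{k-1}, \bar s_k, \bar p_{k-1}$. So if $G$ is
  $k$-braided then $N_k = \cj{c^{k-2}}{A_6}$ by Lemma~\ref{basic}. It remains
  to assume that $N_k=1$ and show that $G$ is $k$-braided.

  Let $G_j$ be the subgroup of $G$ generated by $\bar s_j, \bar p_j, \bar c_j$,
  regarded as a quotient of $F$ by means of $\phi^{j-1}$. Then
  $G = G_1 \supseteq G_2 \supseteq \cdots$. If $G_j$ is $3$-braided, parts (b)
  and (d) of Lemma~\ref{basic} applied to $G_j$ show that
  \begin{equation} \label{deep}
    \bar s_j \text{ commutes with every element of } G_{j+2}.
  \end{equation}

  \begin{claim} \label{step}
    If $G_j$ is $3$-braided and $[\bar s_{j+1}, \bar s_{j+3}]=1$, then
    $G_{j+1}$ is $3$-braided.
  \end{claim}
  Replacing $G$ by $G_j$, we may take $j=1$, and we must show that
  $\phi(A_1), \ldots, \phi(A_4)$ are trivial. In $F$ we have
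  $s_3 = \cj{s_1}{\bar s_3}$ and $c_3 = \bar c_3$, so
  \[ \phi(s_1) = \bar s_2, \quad \phi(s_2) = \bar s_3, \quad
     \phi(s_3) = \cj{\bar s_2}{\bar s_4}, \quad \phi(c_3) = \bar c_4. \]
  In $G$ we have $\bar s_2 = s_2$ and $\bar s_3 = s_3$, which gives
  $\phi(A_1)=1$. The hypothesis gives $\phi(A_2)=1$ and $\phi(s_3) = \bar s_4$.
  In any group $A_1=1$ implies $[s_1,c_3]=1$, so $\phi(A_1)=1$ implies
  $[\bar s_2, \bar c_4]=1$. Thus $\bar s_4$ and $\bar c_4$ commute with $s_2$.
  They also commute with $s_1$ and $p$, since they lie in
  $\langle s_3,c_3\rangle$. Hence they commute with
  $\phi(p) = \cj{s_1s_2}{p}$, and so $\phi(A_3) = \phi(A_4) = 1$. This proves
  the claim.

  \begin{claim} \label{tower}
    The groups $G_1, \ldots, G_{k-2}$ are all $3$-braided.
  \end{claim}
  Suppose that $G_1, \ldots, G_j$ are $3$-braided, with $j \leq k-3$. By
  \eqref{deep} the first $j-1$ commutators in $N_k$ are trivial. What is left
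  of the relation $N_k=1$ has the form
  $[\bar s_{j+1}, \bar s_{j+3}]\,w = 1$ with $w \in G_{j+2}$. By \eqref{deep}
  we may apply Lemma~\ref{split} with $x = \bar s_j$, $y = \bar s_{j+1}$ and
  $z = \bar s_{j+3}$. So $[\bar s_{j+1}, \bar s_{j+3}]=1$, and
  Claim~\ref{tower} follows by induction from Claim~\ref{step}.

  Finally, suppose that $G$ is $j$-braided with $3 \leq j<k$. By
  Lemma~\ref{basic}(d),
  \[ \bar s_{j+1} = \cj{c_j}{s_j}
       = (s_1\cdots s_{j-1})^{-1}\,s_{j+1}\,(s_1\cdots s_{j-1}). \]
  By Claim~\ref{tower} and \eqref{deep}, the left side commutes with
  $\bar s_i = s_i$ for all $i \leq j-1$. So it equals $s_{j+1}$, and $G$ is
  $(j+1)$-braided. By induction $G$ is $k$-braided.
\end{proof}

\section{The relator $D_m(R)$} \label{D}

The length of $N_k$ may be exponential in $k$. We now construct a relator of
length $O(m)$ that makes a quotient $m$-braided, provided that it is already
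about $(\log_2 m)$-braided.

Given $m \geq 5$, let $L \geq 1$ be the integer with
$L+2+2^L \leq m < L+3+2^{L+1}$, and put $\kappa(m) = L+4$. Note that
$5 \leq \kappa(m) \leq m$ and $\kappa(m) \leq \log_2 m + 4$. Let
\[ m_1 = m, \qquad m_l = L+2+2^{L+2-l} \quad \text{for } 2 \leq l \leq L+1. \]
Then $m_{L+1} = \kappa(m)$ and, for $1 \leq l \leq L$,
\begin{equation} \label{gaps}
  0 \leq m_l - m_{l+1} \leq m_{l+1} - (L+2).
\end{equation}
For each such $l$ choose an integer $k_l$ with $l+2 \leq k_l \leq L+2$.
Write $s_{k,j} = \cj{c_k^{\,j-k}}{s_k}$ and, with $k = k_l$, define
\[ y_l = \cj{s_{l+1}\cdots s_{k-2}}{s_{k-1}}, \qquad
   z_l = s_{k,m_{l+1}}\,s_{k,m_{l+1}+1}\cdots s_{k,m_l}. \]
For a word $R$ in $s_1, s_2, s_3, p$, put
\[ D_m(R) = [y_1,z_1]\,[y_2,z_2]\cdots[y_L,z_L]\; c^{L+1}Rc^{-L-1}. \]

\begin{proposition} \label{doubling}
  Let $G$ be a $\kappa(m)$-braided quotient of $F$. Then $D_m(R)=1$ in $G$ if
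  and only if $G$ is $m$-braided and $R=1$ in $G$.
\end{proposition}
\begin{proof}
  If $G$ is $m$-braided then $s_{k,j} = s_j$ for $k \leq j \leq m$, by
  Lemma~\ref{basic}(c). So each $z_l$ is a word in $s_{L+4}, \ldots, s_m$. It
  commutes with $y_l$, which is a word in $s_2, \ldots, s_{L+1}$. Thus $D_m(R)$
  is conjugate to $R$.

  Now assume that $D_m(R)=1$. We must show that $G$ is $m$-braided. Let
  $1 \leq l \leq L$. By Lemma~\ref{basic} the element $s_l$ commutes with
  \begin{itemize}
  \item $z_j$ for $j \geq l$, which is a word in $s_{k_j}$ and $c_{k_j}$;
  \item $y_j$ for $j>l$, which is a word in $s_{l+2}, \ldots, s_{L+1}$;
  \item $c^{L+1}Rc^{-L-1}$, which is a word in $s_{L+2}, s_{L+3}, s_{L+4}$ and
    $p_{L+2}$.
  \end{itemize}
  By \eqref{shift}, $y_l$ is a conjugate of $s_{l+1}$ by a word in
  $s_{l+2}, \ldots, s_{k_l-1}$, so $s_ly_ls_l = y_ls_ly_l$. Applying
  Lemma~\ref{split} with $x = s_1, \ldots, s_L$ in turn, we find that every
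  $[y_l,z_l]$ is trivial. As $z_l$ commutes with $s_1, \ldots, s_{k_l-2}$, it
  follows that $z_l$ commutes with $s_{k_l-1}$.

  We know that $G$ is $m_{L+1}$-braided, and we proceed by descending
  induction on $l$. Write $k = k_l$, $a = m_{l+1}$ and $b = m_l$, and suppose
  that $G$ is $a$-braided. Then $s_{k,j} = s_j$ for $k \leq j \leq a$, and
  $k+b-a \leq a$ by \eqref{gaps}. So $s_{k,a}, \ldots, s_{k,b}$ are the
  conjugates of $s_k, \ldots, s_{k+b-a}$ by $c_k^{\,a-k}$, and they satisfy
  the braid relations. By \eqref{shift} they lie in the subgroup generated by
  $s_{k,a} = s_a$ and $z_l$. Both of these generators commute with
  $s_1, \ldots, s_{k-1}$, and hence so do $s_{k,a}, \ldots, s_{k,b}$. As
  $c = s_1\cdots s_{k-1}c_k$, for $a \leq j<b$ we get
  \[ \cj{c}{s_{k,j}} = \cj{s_1\cdots s_{k-1}}{s_{k,j+1}} = s_{k,j+1}. \]
  Therefore $s_j = s_{k,j}$ for $a \leq j \leq b$. These elements commute with
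  $s_1$, so $G$ is $b$-braided.
\end{proof}

Different choices of the $k_l$ give two estimates. We say that a word can be
\emph{computed in $r$ steps} if it ends a list of $r$ elements of $F$, each of
which is a generator, the inverse of an earlier term, or the product of two
earlier terms.

\begin{lemma} \label{size}
  Fix $R$. If $k_l = l+2$ for all $l$, then $D_m(R)$ has length $O(m)$. If
  $k_l = L+2$ for all $l$, then $D_m(R)$ can be computed in $O(\log m)$ steps.
\end{lemma}
\begin{proof}
  With $k,a,b$ as in the last proof, we have in $F$
  \[ z_l = c_k^{\,a-k}\,(s_kc_k)^{b-a+1}\,c_k^{\,k-b-1}. \]
  In the first case $y_l = s_{l+1}$, and $[y_l,z_l]$ has length $O(l\,m_l)$.
  Since $m_l \leq L+2+2^{L+2-l}$, the sum over $l$ is $O(L^3+2^L) = O(m)$.

  In the second case $k$ is constant. In $O(L)$ steps we can compute
  $s_1, \ldots, s_k$, $c_k$, all the $y_l$ (using
  $y_l = \cj{s_{l+1}}{y_{l+1}}$), and the $2^i$th powers of $c_k$ and $s_kc_k$
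  for $i \leq L$. For $l \geq 2$ we have $a-k = b-a = 2^{L+1-l}$, so $z_l$
  takes a bounded number of further steps. The word $z_1$ takes $O(L)$ further
  steps, by expanding its exponents in binary.
\end{proof}

\section{Calculating the lower bounds} \label{lower}

Abelianising Theorem~\ref{tawn} identifies all the $s_i$, all the $p_i$ and
all the $t_j$, and leaves only $p_1^2=1$. So $\Hilden{2n}$ has abelianisation
$\Z^2 \oplus \Z/2$ and needs at least three generators.

To bound the number of relations we use a finite quotient. Let $M$ be the
elementary abelian $2$-group with basis $e_{ij}$, $1 \leq i,j \leq n$. The
symmetric group $\Sigma_n$ acts on $M$ by permuting both indices. Let
$Q = M \rtimes \Sigma_n$ and let $\pi_i$ be the transposition $(i\ \,i+1)$.
Define $\Psi \colon \Hilden{2n} \to Q$ by
\[ \Psi(s_i) = \pi_i, \qquad \Psi(p_i) = e_{i,i+1}\pi_i, \qquad
   \Psi(t_j) = e_{jj}. \]
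This respects (P1)--(P14). Indeed, put $\pi = \pi_1\pi_2\pi_1$ and take $i=1$.
Both sides of (P2), (P6), (P7), (P8), (P9) and (P11) map respectively to
\[ e_{12}e_{13}e_{23}\pi, \quad e_{12}\pi, \quad e_{13}e_{23}\pi, \quad
   e_{23}\pi, \quad e_{22}\pi_1, \quad e_{11}e_{12}\pi_1. \]
Other values of $i$ are the same, and the remaining relations are immediate.

Let $u = p_1s_1$ and $v = p_2p_1s_1s_2$. Then $u$ commutes with $t_1$ by (P11)
and (P13). Also $v$ commutes with $s_1$ by (P4) and (P7), and with $p_1$ by
(P8) and (P2). So each pair in the following table commutes. Pairs 1--2 are
defined for $n\geq2$, pairs 3--6 for $n \geq 3$ and pairs 7--9 for $n \geq 4$.
\[ \begin{array}{c|l|l|l}
   & \text{pair} & \text{image under } \Psi & \text{extension of } Q \\ \hline
  1 & (t_1,t_2)   & (e_{11},e_{22})        & E\{e_{11},e_{22}\} \\
  2 & (t_1,u)     & (e_{11},e_{12})        & E\{e_{11},e_{12}\} \\
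  3 & (u,t_3)     & (e_{12},e_{33})        & E\{e_{12},e_{33}\} \\
  4 & (u,v)       & (e_{12},e_{13}e_{23})  & E\{e_{12},e_{23}\} \\
  5 & (s_1,v)     & (\pi_1,e_{13}e_{23})   & E\{e_{13},e_{23}\} \\
  6 & (s_1,t_3)   & (\pi_1,e_{33})         & E(\mu) \\
  7 & (u,p_3s_3)  & (e_{12},e_{34})        & E\{e_{12},e_{34}\} \\
  8 & (s_3,u)     & (\pi_3,e_{12})         & E(\nu) \\
  9 & (s_1,s_3)   & (\pi_1,\pi_3)          & E_\Sigma
\end{array} \]

\begin{proposition} \label{detect}
  For each pair in the table there is a central extension of $Q$ by $\Z/2$ in
  which the lifts of its image do not commute, but the lifts of the image of
  every other pair do.
\end{proposition}
\begin{proof}
  We construct the extensions named in the last column.

  Let $\mathcal{O}$ be the $\Sigma_n$--orbit of an unordered pair $\{e,e'\}$
  of distinct basis elements. Let $\tilde M$ be generated by a central
  involution $\zeta$ and an involution $\tilde f$ for each basis element $f$,
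  subject to $[\tilde f,\tilde f'] = \zeta$ if $\{f,f'\} \in \mathcal{O}$ and
  $[\tilde f,\tilde f']=1$ otherwise. This is a central extension of $M$ by
  $\Z/2$. To see this, order the basis and take the bilinear cocycle which is
  non-zero on $(f,f')$ exactly when $f<f'$ and $\{f,f'\} \in \mathcal{O}$. The
  presentation of $\tilde M$ is invariant under $\Sigma_n$, so we can form
  $E\{e,e'\} = \tilde M \rtimes \Sigma_n$.

  In this group the lifts of pairs 6, 8 and 9 commute. The lifts of pair 1, 2,
  3 or 7 fail to commute exactly when its two basis elements form a member of
  $\mathcal{O}$. For pair 4 the condition is that just one of
  $\{e_{12},e_{13}\}$ and $\{e_{12},e_{23}\}$ lies in $\mathcal{O}$. For pair
  5 it is that $\{e_{13},e_{23}\} \in \mathcal{O}$, since $\pi_1$ interchanges
  $\tilde e_{13}$ and $\tilde e_{23}$. The six orbits in the table are
  distinct and none contains $\{e_{12},e_{13}\}$. So these six extensions have
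  the required property.

  Let $\lambda \colon Q \to \Z/2$ be the parity of the permutation. Let $\mu$
  and $\nu$ be the homomorphisms $Q \to \Z/2$ that vanish on $\Sigma_n$ and
  count the factors $e_{ij}$ with $i=j$ and with $i \neq j$ respectively. Let
  $E(\mu)$ be the extension with cocycle $\lambda(x)\mu(y)$. In it the lifts
  of a commuting pair $(x,y)$ have commutator
  $\lambda(x)\mu(y) + \lambda(y)\mu(x)$, which is non-zero only for pair 6.
  The extension $E(\nu)$, defined in the same way, detects only pair 8.

  Finally, for $n \geq 4$ there is a central extension of $\Sigma_n$ by $\Z/2$
  in which lifts of disjoint transpositions do not commute~\cite{Schur}. Let
  $E_\Sigma$ be its pullback to $Q$. It detects pair 9 and no other, since
  each of the others has a member in $M$.
\end{proof}

We also have a lower bound for the length of the relators.

\begin{proposition} \label{long}
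  Every presentation of $\Hilden{2n}$ on the generators $s,p,c$ has a relator
  of length greater than $n/2-1$.
\end{proposition}
\begin{proof}
  Let $F$ act on $\Z$, with $s$ and $p$ interchanging $1$ and $2$, and with
  $c$ acting by $x \mapsto x+1$. The same formulas describe the action of
  $\Hilden{2n}$ on its arcs, indexed by $\Z/n$. Let $w$ be a word of length
  $\ell \leq n/2-1$ that is trivial in $\Hilden{2n}$. The abelianisation shows
  that $c$ has exponent sum zero in $w$.

  Follow a point $x \in \Z$ as the letters of $w$ are applied. If it never
  meets $\{1,2\}$ then it is only translated, so $w(x)=x$. Otherwise it stays
  in $[1-\ell,2+\ell]$. This interval injects into $\Z/n$, compatibly with
  each step, so again $w(x)=x$. Thus if all the relators were this short, the
  action on $\Z$ would factor through $\Hilden{2n}$. But in $\Hilden{2n}$ the
  element $c^n = t_1\cdots t_n(s_1\cdots s_{n-1})^n$ commutes with $s$, and on
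  $\Z$ it does not.
\end{proof}

\section{The presentations} \label{final}

Let $\rho(2)=3$, $\rho(3)=7$ and $\rho(n)=10$ for $n \geq 4$. The
\emph{deficiency} of a presentation is its number of generators minus its
number of relators.

\begin{theorem} \label{main}
  For $n \geq 2$ the group $\Hilden{2n}$ has the following presentation, with
  three generators and $\rho(n)$ relators.
  \begin{align*}
    \Hilden{4} &= \langle s,p,c \mid A_8, A_9, A_{10} \rangle \\
    \Hilden{6} &= \langle s,p,c \mid
                   A_1, A_4, A_6, A_7, A_8, A_9, A_{10} \rangle \\
    \Hilden{2n} &= \langle s,p,c \mid A_1, A_2, A_3, A_4, A_5, N_{n-1},
                   A_7, A_8, A_9, A_{10} \rangle \quad \text{for } n \geq 4
  \end{align*}
  Any presentation of $\Hilden{2n}$ has $g \geq 3$ generators and at least
  $\rho(n)+g-3$ relators. In particular the maximal deficiency is $3-\rho(n)$.
\end{theorem}
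\begin{proof}
  The presentations follow from Propositions~\ref{reference}
  and~\ref{nested}. We saw in Section~\ref{lower} that $g \geq 3$. Pull back
  the extensions of Proposition~\ref{detect} along $\Psi$. Then
  Lemma~\ref{hopf} applies with $b=2$ and $d = \rho(n)-1$, which gives the
  bound.
\end{proof}

Define the \emph{length} of a presentation to be its number of generators plus
the sum of the lengths of its relators. The presentation in
Theorem~\ref{tawn} has length of order $n^2$.

\begin{theorem} \label{short}
  Let $n \geq 4$.
  \begin{itemize}
  \item[(a)] The group $\Hilden{2n}$ has a presentation with generators
    $s,p,c$, ten relators and length $O(n)$. On these generators the order of
    the length cannot be improved, whatever the number of relators.
  \item[(b)] It has a presentation of the maximal deficiency $-7$ and length
    $O(\log n)$.
  \end{itemize}
\end{theorem}
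\begin{proof}
  By Theorem~\ref{main} we may assume that $n \geq 6$. Let $m = \kappa(n-1)$
  and $k = \kappa(m)$, so $k \leq m \leq n-1$. Consider the ten relators
  \[ A_1,\ A_2,\ A_3,\ A_4,\ N_k,\ D_m(A_7),\ D_{n-1}(A_5),\
     A_8,\ A_9,\ A_{10}. \]
  By Proposition~\ref{nested} and two applications of
  Proposition~\ref{doubling}, the first seven hold in a quotient of $F$ if and
  only if it is $(n-1)$-braided and satisfies $A_5$, $A_6$ and $A_7$. So these
  relators present $\Hilden{2n}$, by Proposition~\ref{reference}.

  For (a), make the first choice in Lemma~\ref{size}. The map $\phi$
  multiplies lengths by at most $9$, and $k \leq \log_2\log_2 n + O(1)$. So
  $N_k$ has length $O(9^k) = O((\log n)^4)$. The other nine relators have
  length $O(n)$. The last assertion of (a) is Proposition~\ref{long}.

  For (b), make the second choice in Lemma~\ref{size}. By \eqref{recursion}
  the word $N_k$ can be computed in $O(k)$ steps, and $t = c^n(sc)^{1-n}$ can
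  be computed in $O(\log n)$ steps. So all ten relators can be computed in
  $O(\log n)$ steps. For each step introduce a new generator, and a relator of
  length at most three defining it. This changes neither the group nor the
  deficiency, and each of the ten relators becomes a single letter.
\end{proof}

The groups $\Hilden{2n}$ are pairwise non-isomorphic, having cohomological
dimension $2n-1$~\cite{BH}, and there are at most $\ell^{O(\ell)}$
presentations of length at most $\ell$. So for almost all $n$ the length in
(b) is within a factor $O(\log\log n)$ of the least possible. We do not know
whether some other choice of three generators would allow ten relators of
length $O(\log n)$.

The same bounds settle two related families. Let $R_n$ be the fundamental group
of the space of trivial $n$-component links in $\R^3$, and let $V\!R_n$ be
that of the space of $n$ unlinked round circles lying in vertical planes.
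Brendle--Hatcher~\cite{BH} showed that $V\!R_n$ is obtained from $\Hilden{2n}$
by imposing $s_i^2=1$, and that $R_n$ is obtained by also imposing $t_j^2=1$.

\begin{corollary} \label{rings}
  For $n \geq 2$ the groups $V\!R_n$ and $R_n$ have presentations with three
  generators and with $\rho(n)+1$ and $\rho(n)+2$ relators respectively. None
  of these numbers can be lowered.
\end{corollary}
\begin{proof}
  The $s_i$ are all conjugate, as are the $t_j$. So it is enough to add $s^2$,
  or $s^2$ and $t^2$, to the relators of Theorem~\ref{main}. The
  abelianisations are $\Z \oplus (\Z/2)^2$ and $(\Z/2)^3$, so three generators
  are needed. The map $\Psi$ factors through both groups, so Lemma~\ref{hopf}
  applies with $d = \rho(n)-1$ and with $b=1$ and $b=0$ respectively.
\end{proof}

\end{document}
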